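\documentclass[11pt]{article}
\usepackage[a4paper,margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ball}{\mathcal{B}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\code}{\mathcal{C}}
\newcommand{\rc}{r_{\mathrm c}}
\newcommand{\rf}{r_{\mathrm f}}
\newcommand{\procedure}[2]{\begin{center}\fbox{\parbox{0.92\textwidth}{\centerline{\textbf{#1}}\smallskip #2}}\end{center}}

\title{The Capacity of Quadratically Constrained\\ Two-Way Adversarial Channels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
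Two users, Alice and Bob, exchange messages by simultaneously transmitting real codewords of power at most $P$. A jammer James observes the sum of the two codewords and adds to it a signal of power at most $N$. Both users receive the result, and they share no randomness. The capacity of this channel was previously understood only at high signal-to-noise ratio.

We show that the capacity per user is $\frac12\log_2\left(\frac12+\frac PN\right)$ if $P/N>3/2$, and zero if $P/N<3/2$. It therefore jumps by half a bit at $P/N=3/2$. For unequal powers we find the exact jamming threshold for communication in both directions, and the whole capacity region below that threshold. The converse uses a \emph{scaled push} attack. The achievability uses list decoding of lattice codes, followed by a check that James cannot pass because he does not see the difference of the two codewords. The two arguments meet because the push becomes too expensive exactly when the codebooks become dense enough to mask each other.
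\end{abstract}

\section{Introduction}

Alice and Bob each hold a message that the other wants. Alice encodes hers as $x\in\R^n$, Bob encodes his as $v\in\R^n$, and they transmit at the same time over a shared medium. A jammer James knows both codebooks and hears the superposition $z=x+v$. After hearing all of $z$ he chooses a vector $s\in\R^n$, and both users receive $z+s$. Each user can subtract his or her own codeword before decoding. The three signals obey the \emph{quadratic constraints}
\begin{equation}\label{eq:power}
\sum_{i=1}^n x_i^2\le nP_A,\qquad \sum_{i=1}^n v_i^2\le nP_B,\qquad \sum_{i=1}^n s_i^2\le nN .
\end{equation}

The interference between the users costs them nothing, but it obscures James's view. Zhang, Vatedka and Jaggi~\cite{ZVJ} introduced this model and asked the following question. \emph{At what rates can the two messages be exchanged reliably, whatever James does?} For equal powers $P_A=P_B=P$, we show that the capacity per user is
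\begin{equation}\label{eq:main}
C\left(\frac PN\right)=\begin{cases}\frac12\log\left(\frac12+\frac PN\right), & P/N>3/2,\\[2pt] 0, & P/N<3/2.\end{cases}
\end{equation}

\subsection{Related Work}

\subsubsection{Classes of Adversaries}

For a single transmitter of power $P$, the capacity depends on what James knows about the codeword.

\paragraph{Oblivious.} If he knows only the codebook, the capacity is $\frac12\log(1+P/N)$ for $P>N$ and zero otherwise~\cite{CN}.

\paragraph{Omniscient.} If he knows the codeword, the question is a sphere-packing problem and remains open. Positive rates are possible exactly when $P>2N$~\cite{Blachman,Rankin}.

\paragraph{Myopic.} If he sees the codeword through independent noise, the capacity is known when that noise is strong enough~\cite{DJL,ZVJS}. These works partition the codewords into large sets within which James cannot tell codewords apart, and show that any one jamming signal harms few members of a set. We use this viewpoint too.

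\paragraph{Causal.} If he sees the codeword one symbol at a time, the capacity was characterized by Li, Dey, Jaggi, Langberg and Sarwate~\cite{LDJLS}, following work on binary channels~\cite{DJLS,CJL}. Their attack has two stages. James first \emph{babbles}: he subtracts a multiple of what he hears and adds Gaussian noise, as in correlated jamming~\cite{Medard,Sarwate}. He then \emph{pushes} the transmission towards a spoofed codeword. Their decoder answers both stages. It list decodes, at the rate allowed by the babble, and then removes false list entries using randomness that James has not seen. This second step works whenever he cannot afford the push. The present paper also uses a babble, a push and a two-step decoder, for the two-way channel.

\subsubsection{Two-Way Channels}

Jaggi and Langberg~\cite{JL} treated the analogous problem over finite fields. There the sum can hide each codeword completely, and codes that are nearly linear reduce James to random noise. Over $\R$ the sum always leaks information.

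The closest work to ours is~\cite{ZVJ}. For equal powers it proves the upper bound $\frac12\log(\frac12+\frac PN)$ by a scaled babble attack. It constructs expurgated lattice codes that match this bound in the high-SNR regime, using sumset estimates to show that James is left uncertain. It also rules out positive rates for $N>3P/4$, by an attack that subtracts half of $z$ and adds half of a spoofed codeword. The capacity at low and moderate SNR was left open, as was the point at which it vanishes. To our knowledge neither has been determined since.

\subsection{Main Contributions}

Put $S=P_A+P_B$, and define
\begin{gather}
C_A=\frac12\log\left(\frac{P_A}{N}+\frac{P_B}{S}\right),\qquad C_B=\frac12\log\left(\frac{P_B}{N}+\frac{P_A}{S}\right),\label{eq:C}\\
\Pi_A=\frac{P_AS}{P_A+S},\qquad \Pi_B=\frac{P_BS}{P_B+S},\qquad N^*=\min\{\Pi_A,\Pi_B\}.\label{eq:Pi}
\end{gather}
For equal powers, $N^*=2P/3$.

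\begin{itemize}
\item \emph{\underline{Converse}:} We scale the push, much as~\cite{LDJLS} scales the babble. The resulting attack blocks Alice's message whenever $N>\Pi_A$ (Theorem~\ref{thm:converse}). This lowers the bound $3P/4$ of~\cite{ZVJ} to $2P/3$. The attack is causal, and it also works against stochastic encoders.
\item \emph{\underline{Achievability}:} For every $N<N^*$, deterministic codes achieve all rates below $(C_A,C_B)$ against a noncausal jammer (Theorem~\ref{thm:ach}). The choice of expurgated lattice codes follows~\cite{JL,ZVJ}. The new ingredients are a sharp analysis of the sumset, and a geometric lemma showing that every false list entry is correlated with the part of the transmission that James cannot see.
\item \emph{\underline{Channel Capacity}:} Corollary~\ref{cor:cap} combines the two. It gives~\eqref{eq:main}, and shows that the answer is the same for causal and noncausal jammers.
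\end{itemize}

Two cases are not resolved. One is the boundary value $N=N^*$. The other arises only for unequal powers with $N>N^*$. We show that the weaker user then has rate zero, but we do not determine the rate of the stronger user alone.

\subsection{Outline}
Section~\ref{sec:model} defines the model and Section~\ref{sec:results} states the results. Section~\ref{sec:converse} presents the attacks, and Section~\ref{sec:ach} presents the code. Three lemmas are proved in the Appendix.

\section{Model and Preliminaries}\label{sec:model}

\subsection{Notation}
Logarithms are to base $2$. We normalize inner products and norms by the block length:
\[
\ip{u}{u'}=\frac1n\sum_{i=1}^n u_iu_i',\qquad \|u\|^2=\ip uu .
\]
The set $\ball(a,r)=\{u:\|u-a\|^2\le r\}$ is the ball with center $a$ and \emph{squared} radius $r$. Its volume is $\kappa_nr^{n/2}$, where $\kappa_n=(2\pi e)^{n/2}2^{o(n)}$. Implicit constants may depend on the powers and on other fixed parameters, but not on $n$.

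\subsection{Communication Model}

\subsubsection{Messages and Codewords}
The messages $W_A\in\mathcal W_A$ and $W_B\in\mathcal W_B$ are independent and uniform. Alice maps $W_A$ to a codeword $X\in\ball(0,P_A)$, and Bob maps $W_B$ to a codeword $V\in\ball(0,P_B)$. A \emph{stochastic} encoder may also use private randomness. As in~\cite{ZVJ}, the codewords do not depend on the received signal, so $X$ and $V$ are independent.

\subsubsection{Adversarial Noise}
James knows the encoders and decoders. He chooses $s\in\ball(0,N)$ as a possibly random function of $Z=X+V$. He is \emph{causal} if each $s_i$ depends only on $Z_1,\dots,Z_i$ and on his private randomness.

\subsubsection{Probability of Error}
Each user estimates the other's message from $Z+s$ and from his or her own message and randomness. The error probability $P_e$ is the probability that at least one estimate is wrong. It is averaged over the messages and maximized over James's strategies.

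\begin{definition}[Achievable Rates]
A pair $(R_A,R_B)$ of nonnegative numbers is \emph{achievable} if there are codes with $|\mathcal W_A|\ge2^{nR_A}$, $|\mathcal W_B|\ge2^{nR_B}$ and $P_e\to0$ as $n\to\infty$. The \emph{capacity region} is the closure of the set of achievable pairs.
\end{definition}

\subsection{Two Standard Results}
\begin{itemize}
\item \emph{Strong converse for the Gaussian channel}~\cite{Shannon,Yoshihara}. Suppose the noise is i.i.d.\ Gaussian with variance $\sigma^2$, and fix $R>\frac12\log(1+P/\sigma^2)$. Over all codes with at least $2^{nR}$ codewords in $\ball(0,P)$, the largest average probability of correct decoding tends to $0$.
\item \emph{Bounded differences}~\cite{McDiarmid}. Let $Q$ be a function of independent random variables, and suppose that changing the $j$th variable changes $Q$ by at most $c_j$. Then $\Pr(Q\ge\E Q+t)\le\exp(-2t^2/\sum_jc_j^2)$ for all $t>0$.
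\end{itemize}

\section{Main Results}\label{sec:results}

\subsection{Intuition behind the Threshold}\label{sec:intuition}

Define
\begin{equation}\label{eq:hidden}
\lambda=\frac{P_A}{S},\qquad h=\frac{P_AP_B}{S}=(1-\lambda)P_A=\lambda P_B,\qquad d(x,v)=(1-\lambda)x-\lambda v .
\end{equation}
Then $x=\lambda z+d$ and $v=(1-\lambda)z-d$. James knows $z$, and we call $d$ the \emph{hidden part} of the transmission. For orthogonal codewords of full power, $\|d\|^2=h$. The hidden part plays the role that the future of the codeword plays in~\cite{LDJLS}. Three quantities govern the problem.

\emph{The list radius.} If $s$ is uncorrelated with $d$, Bob can locate $x$ in a ball of squared radius $r_A^*$, where
\begin{equation}\label{eq:rstar}
\frac1{r_A^*}=\frac1N+\frac{P_B}{P_AS},\qquad\text{so that}\qquad C_A=\frac12\log\frac{P_A}{r_A^*}.
\end{equation}
We define $r_B^*$ symmetrically.

\emph{The price of a push.} James can subtract $\beta z$ and add $1-\beta$ times a spoofed codeword of Alice. The true and spoofed codewords then reach Bob with equal weight. This costs $\beta^2S+(1-\beta)^2P_A$, whose minimum over $\beta$ is $\Pi_A$.

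\emph{The masking condition.} Given $z$, the codeword $x$ lies in a ball of squared radius about $h$. With suitably aligned lattice codes of rates near $(C_A,C_B)$, this ball contains exponentially many explanations of $z$ as long as $r_A^*$ and $r_B^*$ are both smaller than $h$.

The last two quantities are tied together by the identities
\begin{equation}\label{eq:identity}
\frac1{r_A^*}-\frac1h=\frac1N-\frac1{\Pi_B},\qquad \frac1{r_B^*}-\frac1h=\frac1N-\frac1{\Pi_A}.
\end{equation}
The first follows from $\frac1h-\frac{P_B}{P_AS}=\frac{S^2-P_B^2}{P_AP_BS}=\frac{S+P_B}{P_BS}$, and the second is symmetric. Thus the masking condition holds exactly when James can afford neither push.

\subsection{Converse}

\begin{theorem}[Converse]\label{thm:converse}
The following hold even if the encoders are stochastic and James is causal.
\begin{enumerate}
\item[(a)] If $N>\Pi_A$, there is $\delta=\delta(P_A,P_B,N)>0$ such that every code, of any length, has $P_e\ge\delta-\frac1{2|\mathcal W_A|}$.
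\item[(b)] If $N<S$ and $R_A>C_A$, every sequence of codes with $|\mathcal W_A|\ge2^{nR_A}$ has $\liminf P_e>0$.
\end{enumerate}
The same statements hold with the users exchanged.
\end{theorem}

\noindent\emph{\underline{Outline of Proof}:} Part (a) uses the scaled push, together with a Plotkin-type argument showing that the attack is affordable with constant probability. Part (b) is the scaled babble bound of~\cite{ZVJ}, for which we include a short proof. See Section~\ref{sec:converse}.

\subsection{Achievability}

\begin{theorem}[Achievability]\label{thm:ach}
If $N<N^*$, every pair of nonnegative rates with $R_A<C_A$ and $R_B<C_B$ is achievable with deterministic encoders against a noncausal jammer.
\end{theorem}

\noindent\emph{\underline{Outline of Proof}:} The users take codewords from nested lattices and keep a random subset of them. Each user list decodes over the lattice and then discards the entries that were not kept. James could choose a kept word and try to place it on the list. Below the price of a push, however, any one word appears as a false entry for only an exponentially small fraction of the pairs consistent with $z$. See Section~\ref{sec:ach}.

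\begin{corollary}[Channel Capacity]\label{cor:cap}
For deterministic or stochastic encoders, and for causal or noncausal jammers:
\begin{enumerate}
\item[(i)] if $N<N^*$, the capacity region is $[0,C_A]\times[0,C_B]$;
\item[(ii)] if $N>N^*$, no pair with both rates positive is achievable.
\end{enumerate}
If $P_A=P_B=P$ and $P/N\ne3/2$, the region is $[0,C]^2$ with $C$ given by~\eqref{eq:main}.
\end{corollary}

\begin{proof}
Since $N^*<S$, statement (i) follows from Theorems~\ref{thm:converse}(b) and~\ref{thm:ach}. Statement (ii) follows from Theorem~\ref{thm:converse}(a). For equal powers $\Pi_A=\Pi_B=2P/3$, so Theorem~\ref{thm:converse}(a) applies in both directions when $N>2P/3$.
\end{proof}

Table~\ref{tab:values} compares~\eqref{eq:main} with the one-way channel. For $3/2<P/N<2$, a single transmitter facing a causal jammer has capacity zero~\cite{LDJLS}. Two transmitters facing even a noncausal jammer each obtain more than half a bit.

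\begin{table}[h]
\centering
\begin{tabular}{lcccccc}
\toprule
$N/P$ & $0.1$ & $0.2$ & $0.3$ & $0.4$ & $0.6$ & $0.7$\\
\midrule
One-way, oblivious & 1.730 & 1.292 & 1.058 & 0.904 & 0.708 & 0.640\\
Two-way, per user & 1.696 & 1.230 & 0.969 & 0.792 & 0.558 & 0\\
One-way, causal (upper bound) & 1.661 & 1.161 & 0.868 & 0.661 & 0 & 0\\
\bottomrule
\end{tabular}
\caption{Capacities in bits per symbol. The last row is $\frac12\log(P/N)$ for $P>2N$ and zero for $P<2N$.}\label{tab:values}
\end{table}

\section{Converse}\label{sec:converse}

Let $\mu_A=\E X$ and $\mu_B=\E V$, and write $\tilde X=X-\mu_A$, $\tilde V=V-\mu_B$ and $\tilde Z=\tilde X+\tilde V$. James can compute $\tilde Z_i$ from $Z_i$. By independence, $\E\ip{\tilde X}{\tilde V}=0$. Also $\E\|\tilde X\|^2\le P_A$ and $\E\|\tilde V\|^2\le P_B$.

Each attack below defines an \emph{intended} jamming vector, one coordinate at a time. James transmits its coordinates until the next one would exceed his budget, and transmits zeros from then on. This strategy is causal and legal. It sends the whole intended vector whenever that vector lies in $\ball(0,N)$.

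\subsection{Scaled Push Attack}

\procedure{Scaled Push Attack}{James draws an independent copy $(W_A',X')$ of $(W_A,X)$ and sets $\tilde X'=X'-\mu_A$. With $\beta=P_A/(P_A+S)$, his intended vector is
\[
s(X,X')=-\beta\tilde Z+(1-\beta)\tilde X' .
\]}

Let $s(X',X)$ be the vector obtained by exchanging $X$ and $X'$ while keeping $V$ fixed. The expected power of each of these vectors is at most $\Pi_A$. We need both to be affordable at the same time, for arbitrary codebooks. The next lemma is proved in Appendix~\ref{app:push}.

\begin{lemma}\label{lem:push}
If $N>\Pi_A$, there is $\delta=\delta(P_A,P_B,N)>0$ such that, for every code,
\[
\Pr\left(\|s(X,X')\|^2\le N\ \text{ and }\ \|s(X',X)\|^2\le N\right)\ge2\delta .
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(a)]
Let $\mathcal E$ be the event that both vectors are affordable and $W_A\ne W_A'$. By Lemma~\ref{lem:push}, $\Pr(\mathcal E)\ge2\delta-1/|\mathcal W_A|$. Let $\hat W$ be the estimate that Bob computes from
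\[
Z+s(X,X')=\mu_A+\mu_B+(1-\beta)(\tilde X+\tilde X'+\tilde V).
\]
On $\mathcal E$ this is his actual estimate. Exchanging $(W_A,X)$ with $(W_A',X')$ preserves the joint law, the event $\mathcal E$ and the value of $\hat W$. Hence
\[
P_e\ge\Pr(\mathcal E,\hat W\ne W_A)=\tfrac12\left[\Pr(\mathcal E,\hat W\ne W_A)+\Pr(\mathcal E,\hat W\ne W_A')\right]\ge\tfrac12\Pr(\mathcal E).\qedhere
\]
\end{proof}

\subsection{Scaled Babble Attack}

\procedure{Scaled Babble Attack}{Let $\alpha=N/S$ and $0<\eta<(1-\alpha)N$. The intended vector is $s=-\alpha\tilde Z+G$, where $G$ has independent centered Gaussian coordinates of variance $\sigma^2=(1-\alpha)N-\eta$.}

\begin{proof}[Proof of Theorem~\ref{thm:converse}(b)]
We have $\E\|s\|^2\le\alpha^2S+\sigma^2=N-\eta$. By Markov's inequality, $s$ is affordable with probability at least $\eta/N$.

Suppose the intended vector were always sent. Up to a vector known to Bob, he would then observe $(1-\alpha)X+G$. This is a Gaussian channel of capacity $\frac12\log(1+(1-\alpha)^2P_A/\sigma^2)$. As $\eta\to0$ this tends to $\frac12\log(1+(1-\alpha)P_A/N)=C_A$, so we may fix $\eta$ for which it is below $R_A$. Condition on Bob's message and on both users' private randomness, all of which are independent of $(W_A,G)$. The strong converse shows that Bob would be correct with probability $o(1)$. Therefore $P_e\ge\eta/N-o(1)$.
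\end{proof}

\section{Achievability}\label{sec:ach}

Assume $N<N^*$, and let $R_A<C_A$ and $R_B<C_B$. By~\eqref{eq:identity}, $r_A^*<h$ and $r_B^*<h$. By~\eqref{eq:rstar} we can therefore fix
\begin{equation}\label{eq:radii}
r_A\in(r_A^*,h),\quad r_B\in(r_B^*,h)\qquad\text{with}\qquad \frac12\log\frac{P_A}{r_A}>R_A,\quad\frac12\log\frac{P_B}{r_B}>R_B .
\end{equation}
Let $\rf=\min\{r_A,r_B\}$, $\rc=\max\{r_A,r_B\}$ and $\zeta=n^{-1/8}$. Throughout, $n$ is sufficiently large.

\subsection{Encoding}

We need lattices that have no more points in any ball than its volume predicts, up to a subexponential factor. Bounds of this type are familiar from the list decoding of lattices~\cite{ZV}. Appendix~\ref{app:lattice} proves the form we need by applying the argument of Zyablov and Pinsker~\cite{ZP} to Construction~A~\cite{Loeliger}.

\begin{lemma}\label{lem:lattice}
There are lattices $\Lambda_{\mathrm c}\subseteq\Lambda_{\mathrm f}\subset\R^n$ and a number $1\le L\le2^{O(\sqrt n\log n)}$ with the following property. For $(\Lambda,\rho)=(\Lambda_{\mathrm f},\rf)$ and for $(\Lambda,\rho)=(\Lambda_{\mathrm c},\rc)$, the covolume of $\Lambda$ is at most $\kappa_n\rho^{n/2}$, and
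\begin{equation}\label{eq:count}
|\Lambda\cap\ball(a,r)|\le L\max\left\{1,(r/\rho)^{n/2}\right\}\qquad\text{for all }a\in\R^n\text{ and }0\le r\le2S .
\end{equation}
\end{lemma}

Since the center is arbitrary, \eqref{eq:count} also holds for every translate of $\Lambda$. Assign the two lattices to the users so that $\Lambda_A$ has parameter $r_A$ and $\Lambda_B$ has parameter $r_B$.

The shell $\{x:P_A-\zeta\le\|x\|^2\le P_A\}$ has volume at least $\frac12\kappa_nP_A^{n/2}$. By averaging over translates, some translate of $\Lambda_A$ meets it in a set $\X_A$ of the size given below. We obtain $\X_B$ in the same way:
\begin{equation}\label{eq:sizes}
|\X_A|\ge\tfrac12(P_A/r_A)^{n/2},\qquad|\X_B|\ge\tfrac12(P_B/r_B)^{n/2}.
\end{equation}

Put $\theta=1/(nL)$, so that $\theta=2^{-o(n)}$. Keep each element of $\X_A$, and each element of $\X_B$, independently with probability $\theta$. The kept words form the codebooks $\code_A$ and $\code_B$, with one message per word. This random choice is made once, and James knows its outcome.

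\subsection{Decoding}

We describe Bob's decoder. Alice's decoder is obtained by exchanging the users, which replaces $d$ by $-d$. Bob subtracts $v$ from what he receives and obtains $y=x+s$.

\begin{definition}[List]
Let $t>0$, $v\in\X_B$ and $y\in\R^n$. The list $\mathcal L_t(v,y)$ consists of all $u\in\X_A$ such that
\begin{equation}\label{eq:list}
|\ip uv|\le\zeta,\qquad\|y-u\|^2\le N+t,\qquad|\ip{d(u,v)}{y-u}|\le t .
\end{equation}
\end{definition}

The last condition says that the jamming vector implied by $u$ is nearly uncorrelated with the hidden part implied by $u$. The tolerance $\tau$ used below is fixed after Lemma~\ref{lem:corr}.

\procedure{Decoding Rule}{Bob forms the list $\mathcal L_\tau(v,y)$. If exactly one entry belongs to $\code_A$, he outputs its message. Otherwise he declares an error.}

We will use the following consequence of~\eqref{eq:hidden}. If $u\in\X_A$, $v\in\X_B$ and $|\ip uv|\le\zeta$, then
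\begin{equation}\label{eq:dnorm}
\|d(u,v)\|^2\le(1-\lambda)^2P_A+\lambda^2P_B+2\lambda(1-\lambda)\zeta\le h+\zeta .
\end{equation}

\subsubsection{List Size}

\begin{lemma}\label{lem:list}
If $\zeta\le t\le(r_A-r_A^*)/4$, then $|\mathcal L_t(v,y)|\le L$ for all $v\in\X_B$ and $y\in\R^n$.
\end{lemma}

\begin{proof}
Let $k=r_A^*/N$ and $\omega=r_A^*/P_A$. Both lie in $(0,1)$. By~\eqref{eq:hidden} and~\eqref{eq:rstar},
\[
k+(1-\lambda)\omega=1,\qquad\omega^2h+k^2N=r_A^* .
\]
Put $a=ky+\omega\lambda v$. The first identity gives $u-a=\omega\,d(u,v)-k(y-u)$. For $u\in\mathcal L_t(v,y)$, \eqref{eq:list} and~\eqref{eq:dnorm} now give
\[
\|u-a\|^2\le\omega^2(h+\zeta)+k^2(N+t)+2t\le r_A^*+4t\le r_A .
\]
The list thus lies in $\ball(a,r_A)$, and~\eqref{eq:count} applies.
\end{proof}

\subsubsection{False Entries}

The next lemma is where the price of a push enters the achievability.

\begin{lemma}\label{lem:corr}
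There is $t_0=t_0(P_A,P_B,N)>0$ such that, if $\zeta\le t\le t_0$ and $u,u'\in\mathcal L_t(v,y)$, then $|\ip{d(u,v)}{u'}|>t$.
\end{lemma}

\begin{proof}
Take $t\le1$, and write $\approx$ for equality up to $O(t)$, with a constant depending only on $P_A$, $P_B$ and $N$. Let $d=d(u,v)$ and $d'=d(u',v)$. We know that
\[
\|u\|^2\approx\|u'\|^2\approx P_A,\qquad\|v\|^2\approx P_B,\qquad\ip uv\approx\ip{u'}v\approx0 .
\]
Suppose that $|\ip d{u'}|\le t$. Since $\ip d{u'}=(1-\lambda)\ip u{u'}-\lambda\ip v{u'}$, we get $\ip u{u'}\approx0$. Hence
\[
\|d\|^2\approx\|d'\|^2\approx h,\qquad\ip d{d'}\approx\lambda^2P_B=\lambda h .
\]
By~\eqref{eq:list}, $\ip d{y-u}\approx0$ and
\[
\ip{d'}{y-u}=\ip{d'}{y-u'}+\ip{d'}{u'-u}\approx(1-\lambda)P_A=h .
\]
So the vector $e=d'-\lambda d$ satisfies $\|e\|^2\approx(1-\lambda^2)h$ and $\ip e{y-u}\approx h$. The Cauchy--Schwarz inequality gives $h^2\le(1-\lambda^2)hN+O(t)$, that is,
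\[
N\ge\frac h{1-\lambda^2}-O(t)=\frac{P_A}{1+\lambda}-O(t)=\Pi_A-O(t).
\]
For small $t$ this contradicts $N<\Pi_A$.
\end{proof}

Fix $\tau\in(0,1/2)$ so small that Lemmas~\ref{lem:list} and~\ref{lem:corr} apply with $t=2\tau$, for both decoders.

\subsection{What James Cannot See}

For $z\in\R^n$, define the \emph{fiber}
\[
\F_z=\{(x,v)\in\X_A\times\X_B:\ x+v=z,\ |\ip xv|\le\zeta\}.
\]
Most pairs lie in large fibers, and in a large fiber the hidden part has no preferred direction. The proof is in Appendix~\ref{app:mask}, and it is where we use $\rc<h$.

\begin{lemma}\label{lem:mask}
Let $E=S+N+1$. There are a constant $\gamma>0$ and a set $\mathcal Z$ of $2^{O(n)}$ vectors such that:
\begin{enumerate}
\item[(a)] the fibers $\F_z$ with $z\in\mathcal Z$ contain all but a fraction $2/n$ of $\X_A\times\X_B$;
\item[(b)] $|\F_z|\ge2^{\gamma n}$ for every $z\in\mathcal Z$;
\item[(c)] for every $z\in\mathcal Z$ and every $e\in\ball(0,E)$, at most $2^{-\gamma n}|\F_z|$ pairs $(x,v)\in\F_z$ satisfy $|\ip{d(x,v)}e|>\tau/2$.
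\end{enumerate}
\end{lemma}

\subsection{Proof of Theorem~\ref{thm:ach}}

We show that the number of errors in a fiber is concentrated sharply enough for a union bound over all of James's choices. This method goes back to the analysis of oblivious and myopic jammers~\cite{Langberg,DJL}.

\paragraph{Step 1: quantizing the jamming vector.}
Let $\mathcal S$ be the set of points of $\frac1n\mathbb Z^n$ within distance $1/n$ of $\ball(0,N)$. Then $|\mathcal S|=2^{O(n\log n)}$, and every $s\in\ball(0,N)$ is within distance $1/n$ of some $\hat s\in\mathcal S$.

Fix $z\in\mathcal Z$ and $\hat s\in\mathcal S$. Call a pair $(x,v)\in\F_z$ \emph{exposed} if $|\ip{d(x,v)}{\hat s}|>\tau/2$. By Lemma~\ref{lem:mask}(c), the number of exposed pairs is at most
\begin{equation}\label{eq:exposed}
2^{-\gamma n}|\F_z|\le\theta^2|\F_z|/n .
\end{equation}
Let $\mathcal T(z,\hat s)$ be the set of triples $(x,v,u)$ such that $(x,v)\in\F_z$ is not exposed and $u\in\mathcal L_{2\tau}(v,x+\hat s)\setminus\{x\}$. This set does not depend on the random selection. Let $Q(z,\hat s)$ be the number of its triples with $x,u\in\code_A$ and $v\in\code_B$.

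Suppose the users send a pair $(x,v)\in\F_z$ that is not exposed, and James sends $s\in\ball(0,N)$ with $\|s-\hat s\|\le1/n$. All vectors in~\eqref{eq:list} have bounded norm, so for large $n$,
\[
x\in\mathcal L_\tau(v,x+s)\subseteq\mathcal L_{2\tau}(v,x+\hat s).
\]
Hence Bob errs only if $(x,v,u)\in\mathcal T(z,\hat s)$ for some $u\in\code_A$. So at most $Q(z,\hat s)$ such pairs cause an error.

\paragraph{Step 2: concentration.}
By Lemma~\ref{lem:list}, $|\mathcal T(z,\hat s)|\le L|\F_z|$. Each triple involves three distinct selection variables, so $\E Q(z,\hat s)\le\theta^3L|\F_z|$.

For each selection variable $j$, let $c_j$ be the number of triples that involve it. Changing that variable changes $Q(z,\hat s)$ by at most $c_j$, and $\sum_jc_j\le3L|\F_z|$.

Within a fiber, $x$ and $v$ determine each other. A given word therefore occurs in the first or second position of at most $L$ triples. Now suppose a word $u$ occurs in the third position of $(x,v,u)$. Both $x$ and $u$ belong to $\mathcal L_{2\tau}(v,x+\hat s)$, so Lemma~\ref{lem:corr} gives $|\ip{d(x,v)}u|>2\tau$. By Lemma~\ref{lem:mask}(c) with $e=u$, this happens for at most $2^{-\gamma n}|\F_z|$ triples. Using Lemma~\ref{lem:mask}(b),
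\[
c_j\le L+2^{-\gamma n}|\F_z|\le2L\,2^{-\gamma n}|\F_z|,\qquad\text{and so}\qquad\sum_jc_j^2\le6L^2\,2^{-\gamma n}|\F_z|^2 .
\]
Since $\theta^3L=\theta^2/n$, the bounded differences inequality gives
\begin{equation}\label{eq:conc}
\Pr\left(Q(z,\hat s)\ge2\theta^2|\F_z|/n\right)\le\exp\left(-\theta^6\,2^{\gamma n}/3\right).
\end{equation}
The right side is doubly exponentially small, while there are only $2^{O(n\log n)}$ choices of $(z,\hat s)$. The same argument applies to Alice's decoder.

Combining~\eqref{eq:exposed} and~\eqref{eq:conc}, the following holds with probability $1-o(1)$. For every $z\in\mathcal Z$ and every $s\in\ball(0,N)$, at most $6\theta^2|\F_z|/n$ pairs of $\F_z\cap(\code_A\times\code_B)$ cause either user to err.

\paragraph{Step 3: the error probability.}
By Lemma~\ref{lem:mask}(a) and Markov's inequality, with probability at least $1-2/\sqrt n$ at most $\theta^2|\X_A||\X_B|/\sqrt n$ pairs of $\code_A\times\code_B$ lie outside the fibers indexed by $\mathcal Z$. By Chebyshev's inequality, with probability $1-o(1)$ we have $|\code_A|\ge\theta|\X_A|/2$ and $|\code_B|\ge\theta|\X_B|/2$. Fix codebooks with these properties and with the property from Step~2.

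Once James's private randomness is fixed, he uses the same $s$ for all pairs in a fiber. Summing over the fibers,
\[
P_e\le\frac{\theta^2|\X_A||\X_B|\left(6/n+1/\sqrt n\right)}{\theta^2|\X_A||\X_B|/4}=O(n^{-1/2}).
\]
Finally, \eqref{eq:radii}, \eqref{eq:sizes} and $\theta=2^{-o(n)}$ give $|\code_A|\ge2^{nR_A}$ and $|\code_B|\ge2^{nR_B}$. \hfill$\blacksquare$

\begin{remark}
The masking relies on both codebooks being large. A user who has less to send pads the message with private random bits.
\end{remark}

\begin{remark}
The proofs treat the two receivers separately. They therefore also apply when James sends a different signal to each receiver, with separate budgets. Theorem~\ref{thm:converse} then holds with $N$ equal to the budget at the receiver concerned. Theorem~\ref{thm:ach} holds when both budgets are below $N^*$, with each of $C_A$ and $C_B$ evaluated at the budget of its receiver.
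\end{remark}

\section{Summary}

We have determined the capacity of the quadratically constrained two-way adversarial channel with equal powers at every signal-to-noise ratio other than $3/2$. For unequal powers we have found the threshold $N^*$ for communication in both directions, and the capacity region below it.

The two ingredients of the scaled babble-and-push attack of~\cite{LDJLS} have separate effects here. The babble determines the rate, and the push, once it is also scaled, determines whether that rate is available at all. Combining them gives James nothing more, and neither does seeing the future of $z$.

The value $N=N^*$ remains open, since both the push and the masking condition are critical there. So does the rate of the stronger user when $N>N^*$. With a silent partner, that question becomes the problem of an omniscient jammer. Our codes are also not explicit, and we make no claim about their decoding complexity.

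\appendix

\section{Proof of Lemma~\ref{lem:push}}\label{app:push}

In this proof $x$, $x'$ and $v$ denote values of the centered vectors $\tilde X$, $\tilde X'$ and $\tilde V$. They satisfy $\|x\|^2,\|x'\|^2\le4P_A$ and $\|v\|^2\le4P_B$. Let $\eta=(N-\Pi_A)/3$, and define
\[
f(x,v)=(1-\beta)^2\|x\|^2-2\beta(1-\beta)\ip xv,\qquad D(x,v)=\beta^2\|x+v\|^2+f(x,v).
\]
Expanding the square gives
\begin{equation}\label{eq:cost}
\|-\beta(x+v)+(1-\beta)x'\|^2=D(x,v)+f(x',v)-f(x,v)-2\beta(1-\beta)\ip x{x'} .
\end{equation}

The function $D$ is nonnegative, because
\[
D(x,v)=\|\beta v+(2\beta-1)x\|^2+2\beta(1-\beta)\|x\|^2 .
\]
Also $\E D(\tilde X,\tilde V)\le\beta^2S+(1-\beta)^2P_A=\Pi_A$. Let $q(v)=\Pr(D(\tilde X,v)\le\Pi_A+\eta)$. By Markov's inequality,
\[
\E\,q(\tilde V)\ge\frac\eta{\Pi_A+\eta}\ge\frac\eta N .
\]

We have $|f|\le4P_A+2\sqrt{P_AP_B}\le5S$. For each $v$, partition the set $\{x:D(x,v)\le\Pi_A+\eta\}$ into $K=\lceil10S/\eta\rceil$ classes, so that $f(\cdot,v)$ varies by at most $\eta$ on each class. Given $\tilde V=v$, the vectors $\tilde X$ and $\tilde X'$ are independent and identically distributed. By Cauchy--Schwarz they fall in a common class with probability at least $q(v)^2/K$. By Jensen's inequality, the unconditional probability of this event is at least $\eta^2/(N^2K)$.

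Condition on $v$ and on the common class. The two vectors are still independent and identically distributed. The conditional mean of $\ip{\tilde X}{\tilde X'}$ is therefore the squared norm of their common mean, and is nonnegative. Since $\ip{\tilde X}{\tilde X'}\le4P_A$, it follows that $\ip{\tilde X}{\tilde X'}\ge-\eta$ with conditional probability at least $\eta/(4P_A+\eta)$.

On that event, \eqref{eq:cost} is at most $\Pi_A+\eta+\eta+\eta/2\le N$. The same bound holds with $x$ and $x'$ exchanged. The lemma follows with
\[
2\delta=\frac{\eta^3}{N^2K(4P_A+\eta)} .\tag*{$\blacksquare$}
\]

\section{Proof of Lemma~\ref{lem:lattice}}\label{app:lattice}

Choose a prime $p\in[n^2,2n^2]$ and a uniformly random $n\times n$ matrix $H$ over $\mathbb F_p$. For $\rho\in\{\rf,\rc\}$, let $m$ be the integer with
\[
p^m\le n^n\kappa_n\rho^{n/2}<p^{m+1}.
\]
Then $m=(\frac12+o(1))n$. Let $H_m$ consist of the first $m$ rows of $H$, and put
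\[
\Lambda=\{g/n:\ g\in\mathbb Z^n,\ H_mg\equiv0\pmod p\}.
\]
The two lattices are nested, since $m$ is nondecreasing in $\rho$. The covolume of $\Lambda$ is at most $n^{-n}p^m\le\kappa_n\rho^{n/2}$.

Call a ball \emph{standard} if its center lies in the grid $\frac1n\mathbb Z^n$ and its radius $\varrho$ is a multiple of $1/n$ with $\varrho\le\sqrt{2S}+1$. Since $\Lambda$ contains $\frac pn\mathbb Z^n$, we need consider only $p^n$ centers and $O(n)$ radii.

Fix a standard ball $\mathcal D$. Placing a cube of side $1/n$ around each grid point shows that $\mathcal D$ contains at most $n^n\kappa_n(\varrho+1/n)^n$ grid points. So $p^{-m}$ times the number of grid points in $\mathcal D$ is at most
\[
\nu=p\left(\frac{\varrho+1/n}{\sqrt\rho}\right)^n .
\]
If $g/n$ and $g'/n$ lie in $\mathcal D$, each coordinate of $g-g'$ has absolute value at most $2\varrho n^{3/2}<p$. Reduction modulo $p$ is therefore injective on the grid points of $\mathcal D$.

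Let $\ell=\lceil2\sqrt n\rceil$. Call an ordered $\ell$-tuple of grid points \emph{independent} if their reductions are linearly independent over $\mathbb F_p$. Such a tuple lies in $\Lambda$ with probability $p^{-m\ell}$. The expected number of independent tuples in $\Lambda\cap\mathcal D$ is thus at most $\nu^\ell$.

Let $M=2p^\ell\max\{1,\nu\}$, and suppose $|\Lambda\cap\mathcal D|\ge M$. The span of fewer than $\ell$ vectors has at most $p^{\ell-1}\le M/2$ elements. Choosing points one at a time, we find at least $(M/2)^\ell$ independent tuples in $\Lambda\cap\mathcal D$. By Markov's inequality,
\[
\Pr(|\Lambda\cap\mathcal D|\ge M)\le(2\nu/M)^\ell\le p^{-\ell^2}\le p^{-4n}.
\]
By a union bound, some $H$ gives $|\Lambda\cap\mathcal D|<M$ for both lattices and all standard balls.

Every ball $\ball(a,r)$ with $r\le2S$ lies in a standard ball of radius $\varrho\le\sqrt r+2/n$. For that ball,
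\[
\nu\le p\left(\frac{\max\{\sqrt r,\sqrt\rho\}+3/n}{\sqrt\rho}\right)^n\le p\,e^{3/\sqrt\rho}\max\left\{1,(r/\rho)^{n/2}\right\}.
\]
This proves~\eqref{eq:count} with $L=2p^{\ell+1}e^{3/\sqrt{\rf}}=2^{O(\sqrt n\log n)}$. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:mask}}\label{app:mask}

We use the fact that a cap lies in a smaller ball. If $\|u\|^2\le r$, $\|e\|^2\le b$ and $\ip ue\ge t>0$, then
\begin{equation}\label{eq:cap}
\left\|u-\frac tb\,e\right\|^2\le r-\frac{2t^2}b+\frac{t^2}b=r-\frac{t^2}b .
\end{equation}

\paragraph{Most pairs are nearly orthogonal.}
Fix $v\in\X_B$. By~\eqref{eq:cap}, the words $x\in\X_A$ with $|\ip xv|>\zeta$ lie in two balls of squared radius $P_A-\zeta^2/P_B$. This exceeds $r_A$, since $r_A<h<P_A$. By~\eqref{eq:count} and~\eqref{eq:sizes}, these words form a fraction at most
\[
4L\left(1-\frac{\zeta^2}{P_AP_B}\right)^{n/2}\le4L\exp\left(-\frac{n^{3/4}}{2P_AP_B}\right)\le\frac1n
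\]
of $\X_A$. So all but a fraction $1/n$ of the pairs belong to some fiber.

\paragraph{Most pairs lie in large fibers.}
Let $J$ be the number of nonempty fibers. The sums $x+v$ lie in one translate of $\Lambda_{\mathrm f}$. If $\F_z$ is nonempty, then $\|z\|^2\le S+2\zeta$. By~\eqref{eq:count}, $J\le2^{o(n)}(S/\rf)^{n/2}$. Define
\[
\mathcal Z=\left\{z:\ |\F_z|\ge\frac{|\X_A||\X_B|}{nJ}\right\}.
\]
Then $|\mathcal Z|\le J=2^{O(n)}$. The remaining fibers together contain at most a fraction $1/n$ of all pairs, which proves (a). Since $r_Ar_B=\rf\rc$, \eqref{eq:sizes} gives
\begin{equation}\label{eq:fiber}
|\F_z|\ge2^{-o(n)}\left(\frac{P_AP_B}{r_Ar_B}\cdot\frac{\rf}S\right)^{n/2}=2^{-o(n)}\left(\frac h{\rc}\right)^{n/2}\qquad\text{for all }z\in\mathcal Z .
\end{equation}

\paragraph{No direction is preferred.}
If $(x_1,v_1)$ and $(x_2,v_2)$ belong to $\F_z$, then
\[
x_1-x_2=v_2-v_1\in\Lambda_A\cap\Lambda_B=\Lambda_{\mathrm c}.
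\]
The hidden parts $d=x-\lambda z$ of the pairs in $\F_z$ are therefore distinct points of one translate of $\Lambda_{\mathrm c}$.

Since $\rc<h$, we can fix a constant $h'$ with
\[
\max\left\{\rc,\ h-\frac{\tau^2}{4E}\right\}<h'<h .
\]
Let $\|e\|^2\le E$. By~\eqref{eq:dnorm} and~\eqref{eq:cap}, the hidden parts with $|\ip de|>\tau/2$ lie in two balls of squared radius $h'$, because $h+\zeta-\tau^2/(4E)\le h'$ for large $n$. By~\eqref{eq:count} there are at most $2L(h'/\rc)^{n/2}$ of them. By~\eqref{eq:fiber}, this is a fraction at most $2^{o(n)}(h'/h)^{n/2}$ of $\F_z$.

Thus (c) holds with $\gamma=\frac14\log(h/h')$. Since $h/\rc>h/h'$, \eqref{eq:fiber} gives (b) with the same $\gamma$. \hfill$\blacksquare$

\end{document}
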